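\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainconj}[mainthm]{Conjecture}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfemph}[1]{\emph{#1}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\blb}{\mathsf{b}}
\newcommand{\blc}{\mathsf{c}}
\DeclareMathOperator{\Uch}{Uch}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ext}{Ext}
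\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cont}{cont}

\title{Level-Rank Dualities for the Finite Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trinh--Xue conjecture that the intersection of a $\Phi_e$-Harish-Chandra series with a $\Phi_m$-Harish-Chandra series is cut into the same blocks by two different Brou\'e--Malle Hecke algebras, and that matching blocks have derived-equivalent highest-weight covers.
They treat type $A$ with $e, m$ coprime.
We prove the assertion about blocks for all classical groups and all $e, m$.
We then show that matching blocks are covered by Koszul dual blocks of rational DAHAs, except possibly for an explicit family of blocks in split type $D_n$ with $n$ even.
The resulting derived equivalences are graded.
We show that ungraded ones need not exist.
\end{abstract}

\maketitle

\section{Introduction}

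\subsection{}

In~\cite{bmm}, Brou\'e--Malle--Michel extended Harish-Chandra theory to depend on a cyclotomic polynomial $\Phi_e$.
For a generic finite reductive group $\GG$, they partition the set $\Uch(\GG)$ of unipotent characters into \dfemph{$\Phi_e$-Harish-Chandra series} $\Uch(\GG)_{\LL, \lambda}$, one for each class of $\Phi_e$-cuspidal pairs $(\LL, \lambda)$.
Each series comes with a complex reflection group $W^\GG_{\LL, \lambda}$ and a bijection
\[
\chi^\GG_{\LL, \lambda} : \Uch(\GG)_{\LL, \lambda} \xrightarrow{\sim} \Irr(W^\GG_{\LL, \lambda}).
\]
In~\cite{bm}, Brou\'e--Malle deformed the group algebra of $W^\GG_{\LL, \lambda}$ to a Hecke algebra $H^\GG_{\LL, \lambda}(x)$.
The group algebra is the specialization at $\zeta_e = \exp(2\pi i/e)$.
The specialization at another root of unity $\zeta_m$ need not be semisimple.
Via $\chi^\GG_{\LL, \lambda}$, its blocks partition the series.

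Trinh--Xue found that this construction appears to be symmetric in $e$ and $m$.
What follows is~\cite[Conj.\ 1]{tx}.

\begin{mainconj}[Trinh--Xue]\label{conj}
Let $(\LL, \lambda)$ be $\Phi_e$-cuspidal and $(\MM, \mu)$ be $\Phi_m$-cuspidal.
\begin{enumerate}
\item[(I)] The set $\Uch(\GG)_{\LL, \lambda} \cap \Uch(\GG)_{\MM, \mu}$ is a union of blocks of $H^\GG_{\LL, \lambda}(\zeta_m)$, and also a union of blocks of $H^\GG_{\MM, \mu}(\zeta_e)$.
\item[(II)] These two partitions of the intersection coincide.
\item[(III)] If blocks $\blb$ and $\blc$ of the two algebras give the same subset, then the bijection between their characters is categorified by a derived equivalence between highest-weight covers of $\blb$ and $\blc$.
\end{enumerate}
\end{mainconj}

For coprime $e, m$, they prove (I)--(II) for $\mathbb{GL}_n$ and $\mathbb{GU}_n$, and (III) for $\mathbb{GL}_n$~\cite[Thm.\ 3, Cor.\ 5]{tx}.
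They leave open the non-coprime case and the types $B$, $C$, $D$.
More recently, Chlouveraki--Malle~\cite{chm} proved (I)--(II) for the exceptional groups, apart from some cases in type $E_8$.
We know of no earlier treatment of the remaining classical families.

\subsection{}\label{subsec:intro-blocks}

We call $\GG$ \dfemph{classical} if it has type $A_{n-1}$, ${}^2A_{n-1}$, $B_n$, $C_n$, $D_n$ or ${}^2D_n$.
To such $\GG$ we attach a multiplicative group of monomials $P$, and to each $e > 0$ an element $a_e \in P$:
\begin{equation}\label{eq:table}
\begin{array}{lll}
\textsf{type} & P & a_e\\
\hline
A & \langle x \rangle & x^e\\
{}^2A & \langle -x \rangle & (-x)^{e^-}, \text{ where $e^-$ is the order of $-\zeta_e$}\\
B, C, D, {}^2D & \langle -1, x \rangle & x^e \text{ for $e$ odd}, \quad -x^{e/2} \text{ for $e$ even}
\end{array}
\end{equation}
The partitions and Lusztig symbols that label $\Uch(\GG)$ can be encoded as subsets of $P$, which we call \dfemph{abaci}.
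The difference $[S] - [S']$ of the indicator functions of two abaci is an element of the group ring $\ZZ[P]$.
We say that $S, S'$ are \dfemph{linked} if
\begin{equation}\label{eq:linked}
[S] - [S'] \in (1 - [a_e])(1 - [a_m])\,\ZZ[P].
\end{equation}
An \dfemph{$(e, m)$-class} in $\Uch(\GG)$ is the set of characters labeled by the members of one linkage class, with one exception:
If the linkage class consists of a single degenerate symbol, then each of the two characters with that label is an $(e, m)$-class by itself.

\begin{mainthm}\label{thm:blocks}
Let $\GG$ be classical and $e \neq m$.
As $(\LL, \lambda)$ runs over the $\Phi_e$-cuspidal pairs, the blocks of the algebras $H^\GG_{\LL, \lambda}(\zeta_m)$ are exactly the $(e, m)$-classes in $\Uch(\GG)$.
Consequently, (I)--(II) hold for every classical $\GG$ and all $e, m > 0$.
\end{mainthm}

In type $A$, we also count the blocks in each intersection: See Corollary~\ref{cor:count}.
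Together with~\cite[Thm.\ 1.1]{chm}, Theorem~\ref{thm:blocks} gives:

\begin{maincor}
For suitable bijections $\chi^\GG_{\LL, \lambda}$, parts (I)--(II) hold for every $\GG$ with irreducible root system, except possibly in type $E_8$ when $e$ or $m$ is $3$, $4$ or $6$.
\end{maincor}

\subsection{}

Part (III) needs some care.
The equivalences in~\cite{tx} come from Koszul duality, so they relate graded lifts of the covers.
This cannot be avoided.

\begin{mainprop}\label{prop:ungraded}
For $\GG = \mathbb{GL}_3$ and $(e, m) = (1, 3)$, no highest-weight covers of the two matching blocks have equivalent ungraded bounded derived categories.
\end{mainprop}

We therefore read (III) in the graded sense.
Each number $\xi \in \frac{1}{m} - \frac{1}{e} + \ZZ$ defines a parameter for the rational double affine Hecke algebra (DAHA) of $W^\GG_{\LL, \lambda}$: namely, $\xi$ times the exponents of $x$ in the Brou\'e--Malle parameters.
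Its category O, which we denote by $\OO_{\LL, \lambda}(\xi)$, is a highest-weight cover of $H^\GG_{\LL, \lambda}(\zeta_m)$.
See \S\ref{subsec:parameters}.

We call a block \dfemph{symmetric} if it comes from a linkage class that has more than one element and is stable under $-1 \in P$, that is, under exchanging the rows of a symbol.
By Lemma~\ref{lem:even}, such blocks occur only in split type $D_n$ with $n$ even.

\begin{mainthm}\label{thm:koszul}
Let $\GG$ be classical and $e \neq m$.
Let $\blb, \blc$ be matching blocks that are not symmetric.
Choose $\xi \in \frac{1}{m} - \frac{1}{e} + \ZZ$ and $\xi' \in \frac{1}{e} - \frac{1}{m} + \ZZ$ of opposite signs.
Then $\OO_{\LL, \lambda}(\xi)_\blb$ and $\OO_{\MM, \mu}(\xi')_\blc$ are standard Koszul and Koszul dual to each other.
The resulting equivalence
\[
\mathsf{D}^b(\OO_{\LL, \lambda}(\xi)_\blb^{\mathrm{gr}}) \xrightarrow{\sim} \mathsf{D}^b(\OO_{\MM, \mu}(\xi')_\blc^{\mathrm{gr}})
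\]
sends the simple and costandard objects indexed by $\chi^\GG_{\LL, \lambda}(\rho)$ to the projective and standard objects indexed by $\chi^\GG_{\MM, \mu}(\rho)$, for each $\rho$ in the block.
\end{mainthm}

When $e = m$, both Hecke algebras are group algebras and there is nothing to prove.
So all three parts of Conjecture~\ref{conj} hold, for all $e, m$, in types $A$, ${}^2A$, $B$, $C$, ${}^2D$, and $D_n$ with $n$ odd.

\subsection{}

Sections~\ref{sec:abaci}--\ref{sec:classical} prove Theorem~\ref{thm:blocks}.
We follow~\cite[\S 6]{tx} in combining the block theorem of Lyle--Mathas~\cite{lm} with a generating function for contents.
Working in $\ZZ[P]$ treats hooks and cohooks alike, and keeping both factors in~\eqref{eq:linked} removes the need for coprimality.

Sections~\ref{sec:daha}--\ref{sec:koszul} prove Theorem~\ref{thm:koszul}.
On each coset of $\langle a_e, a_m \rangle$ in $P$, the passage between the two series turns out to be one of Uglov's bijections~\cite{uglov}, whose level and rank need not be $e$ and $m$.
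Webster's description of category O~\cite{w_rouquier, w_do} lets us factor each block over these cosets.
To each factor we apply the categorical level-rank duality conjectured by Chuang--Miyachi~\cite{cm} and proved in~\cite{svv, rsvv, losev_vv}, which is also the main input to~\cite[Cor.\ 5]{tx}.

\subsection{Future Work}

We do not prove (III) for symmetric blocks.
For these, Proposition~\ref{prop:koszul} still gives a Koszul duality after both relative Weyl groups are enlarged by index $2$.
What is missing is its compatibility with the two resulting involutions.
We also prove nothing new about the exceptional types.

\section{Abaci and Linkage}\label{sec:abaci}

\subsection{}

Let $P$ be one of the groups in~\eqref{eq:table}, and let $\deg : P \to \ZZ$ be the degree in $x$.
We write $[p]$ for the basis element of $\ZZ[P]$ given by $p \in P$; thus $[-1] \neq -[1]$.
By inspection, $a_e$ has positive degree and generates the kernel of the homomorphism
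\[
P \to \CC^\times, \qquad p \mapsto p(\zeta_e).
\]
Moreover, $a_e$ determines $e$.
For the rest of the paper, we fix $e \neq m$ and set
\[
a = a_e, \qquad b = a_m.
\]
Let $k$ be the order of $a$ modulo $\langle b \rangle$, and $l$ the order of $b$ modulo $\langle a \rangle$.
Both $a^k$ and $b^l$ generate $\langle a \rangle \cap \langle b \rangle$ and have positive degree.
So $a^k = b^l$, and the kernel of $(i, j) \mapsto a^i b^j$ is $\ZZ(k, -l)$.
Since $a \neq b$, we have $(k, l) \neq (1, 1)$.

\subsection{Cores and Quotients}

An \dfemph{abacus} is a subset $S \subseteq P$ that contains every element of sufficiently negative degree and no element of sufficiently positive degree.
Its elements are \dfemph{beads}.
It is \dfemph{degenerate} if $-1 \in P$ and $-S = S$.
For abaci $S, S'$, we set
\[
[S] - [S'] = \sum_{p \in S \setminus S'} [p] - \sum_{p \in S' \setminus S} [p].
\]

The cosets of $\langle a \rangle$ in $P$ are the \dfemph{$a$-runners}.
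For each runner $j$, there are a unique element $Q_j \in j$ and a unique partition $\pi^{(j)}$ such that
\[
S \cap j = \{Q_j a^{\pi^{(j)}_i - i} \mid i = 1, 2, 3, \ldots\}.
\]
We call $\vec{\pi} = (\pi^{(j)})_j$ the \dfemph{$a$-quotient} of $S$.
The \dfemph{$a$-core} $\core_a(S)$ is the abacus with the same elements $Q_j$ and empty quotient.
We call the $Q_j$ its \dfemph{first gaps}.
Writing $c(\square)$ for the column index of a node minus its row index, we set
\[
\cont_a(S) = \sum_j \sum_{\square \in \pi^{(j)}} [Q_j a^{c(\square)}] \in \ZZ[P].
\]
Telescoping along each row of each $\pi^{(j)}$ gives
\begin{equation}\label{eq:telescope}
(1 - [a^{-1}]) \cont_a(S) = [S] - [\core_a(S)].
\end{equation}
For $P = \langle x \rangle$, this is the identity used in~\cite[\S 6]{tx}.

\begin{prop}\label{prop:linked}
Abaci $S, S'$ are linked if and only if they have the same $a$-core and $\cont_a(S), \cont_a(S')$ have the same image in $\ZZ[P/\langle b \rangle]$.
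\end{prop}

\begin{proof}
The $a$-cores agree if and only if the coefficients of $[S] - [S']$ sum to zero on each runner, that is, if and only if $1 - [a]$ divides $[S] - [S']$.
So both conditions force the cores to agree.
In that case, \eqref{eq:telescope} gives
\begin{equation}\label{eq:difference}
[S] - [S'] = (1 - [a^{-1}])(\cont_a(S) - \cont_a(S')).
\end{equation}
Comparing terms of highest degree shows that $1 - [a^{-1}]$ is not a zero divisor.
Hence $S, S'$ are linked if and only if $1 - [b]$ divides $\cont_a(S) - \cont_a(S')$.
\end{proof}

In particular, the $a$-quotients of linked abaci have the same size.

\subsection{}

For each coset $\Omega$ of $\langle a, b \rangle$ in $P$, let $w_\Omega(S)$ be the number of nodes of the $a$-quotient of $S$ that lie on runners contained in $\Omega$.

\begin{prop}\label{prop:cosets}
Suppose that $S, S'$ have the same $a$-core and the same $b$-core.
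Then $w_\Omega(S) \equiv w_\Omega(S') \pmod{k}$ for all $\Omega$.
Moreover, $S, S'$ are linked if and only if $w_\Omega(S) = w_\Omega(S')$ for all $\Omega$.
\end{prop}

\begin{proof}
The left-hand side of~\eqref{eq:difference} vanishes in $\ZZ[P/\langle b \rangle]$.
So the image there of $\cont_a(S) - \cont_a(S')$ is invariant under $a$.
As $a$ permutes the $k$ elements of $\Omega/\langle b \rangle$ transitively, they all have the same coefficient in this image, which must be $\frac{1}{k}(w_\Omega(S) - w_\Omega(S'))$.
Now apply Proposition~\ref{prop:linked}.
\end{proof}

\subsection{}

The next lemma is only needed in type $D$.
Its proof is a periodic form of Ryser's interchange argument for matrices of zeros and ones.

\begin{lem}\label{lem:nondegenerate}
A linkage class with more than one element contains a nondegenerate abacus.
\end{lem}

\begin{proof}
Linkage is symmetric in $a$ and $b$, so we may assume that $k \geq 2$.
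Let $S \neq S'$ be linked, and let $p\langle a, b \rangle$ be a coset on which they differ.
For $j \in \ZZ$, set
\[
R_j = \{i \in \ZZ \mid p a^i b^j \in S\},
\qquad
r_j = |R_j \cap \ZZ_{\geq 0}| - |\ZZ_{< 0} \setminus R_j|.
\]
Then $R_{j + l} = R_j - k$ and $r_{j + l} = r_j - k$.

We claim that the sets $R_j$ are not totally ordered by inclusion.
Suppose that they are.
The number $\theta(i) = \min\{r_j \mid i \in R_j\}$ exists, because the set of $j$ with $i \in R_j$ is nonempty and bounded above.
We have $\theta(i - k) = \theta(i) - k$, and $i \in R_j$ if and only if $r_j \geq \theta(i)$.
Therefore
\[
\phi(p a^i b^j) = r_j - \theta(i) + \tfrac{1}{2}
\]
is a well-defined function on the coset, positive on $S$ and negative off $S$.
Extend it by zero to $P$, then linearly to $\ZZ[P]$.
Being a function of $i$ plus a function of $j$, it kills $(1 - [a])(1 - [b])\ZZ[P]$.
But $\phi([S] - [S']) > 0$, a contradiction.

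So there are $j < j'$ with $R_j, R_{j'}$ incomparable.
We construct an abacus $S''$ linked to $S$.

If $j \not\equiv j' \pmod{l}$, then pick $i \in R_j \setminus R_{j'}$ and $i' \in R_{j'} \setminus R_j$.
Move the beads $p a^i b^j$ and $p a^{i'} b^{j'}$, which lie on different runners, to $p a^{i'} b^j$ and $p a^i b^{j'}$.
Then
\[
[S] - [S''] = [p]([a^i] - [a^{i'}])([b^j] - [b^{j'}]).
\]
If $j' = j + hl$, then $R_j - hk \not\subseteq R_j$, so the partition on the runner of $pb^j$ is not a $k$-core.
Since $k \geq 2$, we can replace it by a different partition with the same size and $k$-core, hence the same contents modulo $k$.
Since $a^k \in \langle b \rangle$, the resulting abacus $S''$ is linked to $S$ by Proposition~\ref{prop:linked}.
Here $[S] - [S'']$ is nonzero and supported on one runner.

In both cases, $[S] - [S'']$ has exactly one term of lowest degree.
So it is not fixed by $[-1]$, and $S, S''$ cannot both be degenerate.
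\end{proof}

\section{The Classical Groups}\label{sec:classical}

\subsection{Partitions and Symbols}

We use Lusztig's labeling of $\Uch(\GG)$, as presented in~\cite[Ch.\ 4]{gm}.
In types $A_{n-1}$ and ${}^2A_{n-1}$, the labels are the partitions $\rho$ of $n$.
We encode $\rho$ by the abacus $\{(\pm x)^{\rho_i - i}\}_{i \geq 1}$, where $\pm x$ is the generator of $P$ in~\eqref{eq:table}.

In the other types, the labels are symbols of rank $n$: pairs $(X, Y)$ of finite subsets of $\ZZ_{\geq 0}$, up to shift and exchange.
The defect $|X| - |Y|$ is odd in types $B$ and $C$, and is congruent to $0$, \emph{resp.}\ $2$, modulo $4$ in type $D$, \emph{resp.}\ ${}^2D$.
We encode $(X, Y)$ by the abacus
\[
\{x^i \mid i \in X\} \cup \{-x^i \mid i \in Y\} \cup \{p \in P \mid \deg p < 0\}.
\]
Shift and exchange become multiplication by $x$ and $-1$.

In every type, then, a label is a $P$-orbit of abaci.
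A degenerate orbit labels two characters, and any other orbit labels one.
Replacing a bead $p$ by $pa^{-1}$ is the removal of a hook or cohook of length $\deg a$.
It lowers the size or rank by $\deg a$.
For symbols, it preserves the defect if $e$ is odd and changes it by $\pm 2$ if $e$ is even.
So whether an abacus labels a character of $\GG$ depends only on its $a$-core and the size of its $a$-quotient, and hence only on its linkage class.
Since $P$ permutes the linkage classes, the $(e, m)$-classes of \S\ref{subsec:intro-blocks} partition $\Uch(\GG)$.

\begin{lem}\label{lem:even}
Suppose that $-1 \in P$, and that a linkage class $B$ with $-B = B$ labels characters of $\GG$.
Then $\GG$ is split of type $D_n$ with $n$ even.
\end{lem}

\begin{proof}
Let $S \in B$.
Applying Proposition~\ref{prop:linked} to $S$ and $-S$, we see that $\core_a(S)$ is degenerate, so it has even rank and defect $0$.
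We also see that the image of $\cont_a(S)$ in $\ZZ[P/\langle b \rangle]$ is fixed by $[-1]$.
Since $-1 \notin \langle b \rangle$, the $a$-quotient of $S$ has even size.
So $S$ has even rank and defect divisible by $4$.
\end{proof}

\subsection{The Hecke Algebras}

Let $\vec{Q}$ be a $d$-tuple of units and $q$ a unit in a commutative $\CC$-algebra.
The \dfemph{Ariki--Koike algebra} $H_w(q, \vec{Q})$ of the group $G(d, 1, w)$ is generated by $T_0, \ldots, T_{w - 1}$, subject to the braid relations of type $B_w$ and
\[
\prod_j (T_0 - Q_j) = 0, \qquad (T_i - q)(T_i + 1) = 0 \quad \text{for $i \geq 1$}.
\]
For generic parameters, its simple modules $V_{\vec{\pi}}$ are indexed by the $d$-partitions of $w$.
The Jucys--Murphy elements act on $V_{\vec{\pi}}$ with the eigenvalues $Q_j q^{c(\square)}$, for $\square \in \pi^{(j)}$.

If negation permutes the $Q_j$ and $w \geq 1$, then there is an involution $\iota$ that negates $T_0$ and fixes the other generators.
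Its fixed subalgebra $H_w(q, \vec{Q})^\iota$ is a Hecke algebra for $G(d, 2, w)$.
Twisting by $\iota$ permutes the components of $\vec{\pi}$ as negation permutes the $Q_j$.
The restriction of $V_{\vec{\pi}}$ has two distinct simple summands if $\vec{\pi}$ is fixed, and is simple otherwise~\cite{ariki}.

The following statement translates into our notation the description of the series in~\cite[\S 3]{bmm} and the definition of their Hecke algebras in~\cite[\S 2]{bm}.
See also~\cite[\S 4.6]{gm}, and for type $A$,~\cite[\S 6]{tx}.
It fixes the bijections that we use.

\begin{thm}[Brou\'e--Malle--Michel, Brou\'e--Malle]\label{thm:bmm}
Let $\GG$ be classical and $d = [P : \langle a \rangle]$.
A character labeled by an $a$-core forms a $\Phi_e$-Harish-Chandra series by itself.
Two other characters lie in the same series if and only if their $a$-cores lie in the same $P$-orbit.

For a series $\Uch(\GG)_{\LL, \lambda}$ of the latter kind, fix a core in this orbit, with first gaps $\vec{Q}$.
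The series is labeled by the abaci $S$ with this core whose quotient $\vec{\pi}$ has a certain size $w \geq 1$.
Up to rescaling of the generators:
\begin{enumerate}
\item If the core is nondegenerate, then $W^\GG_{\LL, \lambda} = G(d, 1, w)$ and $H^\GG_{\LL, \lambda}(x) = H_w(a, \vec{Q})$.
The character labeled by $S$ corresponds to $V_{\vec{\pi}}$.
\item If the core is degenerate, then $W^\GG_{\LL, \lambda} = G(d, 2, w)$ and $H^\GG_{\LL, \lambda}(x) = H_w(a, \vec{Q})^\iota$.
The characters labeled by $S$ correspond to the summands of the restriction of $V_{\vec{\pi}}$.
\end{enumerate}
\end{thm}

\begin{ex}
In type $B_n$ with $e = 1$, the core $(\{0, \ldots, 2s\}, \emptyset)$ has first gaps $x^{2s + 1}$ and $-1$.
With $e = 2n$, the core $(\emptyset, \{0\})$ has first gaps $1, x, \ldots, x^n$ and $-x, \ldots, -x^{n - 1}$.
These are Lusztig's parameters for the ordinary Harish-Chandra series and for the Coxeter torus.
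\end{ex}

\subsection{}

We need the following cases of~\cite[Thm.\ 2.11]{lm}.

\begin{thm}[Lyle--Mathas]\label{thm:lm}
Let $q$ and the $Q_j$ lie in $\CC^\times$.
Suppose that either $q \neq 1$, or $q = 1$ and each entry of $\vec{Q}$ occurs at least twice.
Then two $d$-partitions of $w$ lie in the same block of $H_w(q, \vec{Q})$ if and only if they give the same multiset of values $Q_j q^{c(\square)}$.
\end{thm}

\begin{cor}\label{cor:ak}
Fix an $a$-core with first gaps $\vec{Q}$, and identify the abaci having this core with their quotients.
Then the blocks of $H_w(a, \vec{Q})|_{x \to \zeta_m}$ are the linkage classes of such abaci with quotient of size $w$.
\end{cor}

\begin{proof}
Evaluation at $\zeta_m$ embeds $P/\langle b \rangle$ in $\CC^\times$.
If $a(\zeta_m) = 1$, then $k = 1$ and $l \geq 2$, and each coset of $\langle b \rangle$ is a union of $l$ runners.
So each value $Q_j(\zeta_m)$ then occurs $l$ times.
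Thus Theorem~\ref{thm:lm} always applies.
Its multiset is the image of $\cont_a(S)$ in $\ZZ[P/\langle b \rangle]$, so Proposition~\ref{prop:linked} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}

By Proposition~\ref{prop:linked}, an $a$-core is linked only to itself.
This settles the series with trivial relative Weyl group that are labeled by cores.
Corollary~\ref{cor:ak} settles case (1) of Theorem~\ref{thm:bmm}.

Consider case (2).
The blocks for $G(d, p, w)$ were studied by Wada~\cite{wada}.
We give a direct argument, which needs no restriction on $w$ or on $a(\zeta_m)$.
Let $H = H_w(a, \vec{Q})$, taken over $\CC[\![x - \zeta_m]\!]$.
The block idempotents of $H$ and $H^\iota$ are the unique lifts of those of their specializations at $\zeta_m$.

Let $f_B$ be the block idempotent of $H$ given by a linkage class $B$, so that $\iota(f_B) = f_{-B}$.
Set $f = f_B$ if $-B = B$, and $f = f_B + f_{-B}$ otherwise.
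Then $f$ is a primitive idempotent of $Z(H) \cap H^\iota$, and the generic characters of $fH^\iota$ correspond to the unipotent characters labeled by $B$.

We have $H = H^\iota \oplus H^\iota T_0$, where $T_0$ is a unit and $T_0^2 \in H^\iota$.
So conjugation by $T_0$ permutes the block idempotents of $H^\iota$ in orbits of size at most $2$, and the orbit sums are central in $H$.
Hence either $f$ is a block idempotent of $H^\iota$, or
\[
f = f' + T_0 f' T_0^{-1}
\]
is a sum of two.
In the second case, every generic simple $fH$-module $V$ restricts to $f'V \oplus T_0 f'V$, with both summands nonzero.
Then every member of $B$ is degenerate, so $|B| = 1$ by Lemma~\ref{lem:nondegenerate}.
Thus the characters labeled by $B$ form one block, unless $B$ consists of a single degenerate abacus.

Suppose that it does.
The specialization of $H$ is cellular~\cite{djm}, and its block given by $f$ has one cell module.
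By the unitriangularity of decomposition matrices, this module is simple.
The dimension of the block is the square of the dimension of this module, so the block is a matrix algebra.
The fixed subalgebra of an involution of a complex matrix algebra is semisimple.
So each block of $fH^\iota$ is a matrix algebra, and the two generic characters lie in different blocks.

This proves the first assertion.
Parts (I)--(II) follow because~\eqref{eq:linked} is symmetric in $e$ and $m$.
\qed

\subsection{}

The following refines the single-block statement of~\cite[Thm.\ 3]{tx}.

\begin{cor}\label{cor:count}
Let $\GG = \mathbb{GL}_n$ and $g = \gcd(e, m)$.
Suppose that the series with $e$-core $\lambda$ meets the series with $m$-core $\mu$.
Let $n_0$ be the least size of a partition with these two cores.
Then the intersection consists of $\binom{u + g - 1}{g - 1}$ blocks, where $u = (n - n_0)/\mathrm{lcm}(e, m)$.
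The same holds for $\mathbb{GU}_n$ with $e^-, m^-$ in place of $e, m$.
\end{cor}

\begin{proof}
There are $g$ cosets $\Omega$.
Among abaci with the given cores, the sets $S \cap \Omega$ can be chosen independently.
Multiplying the highest bead in $\Omega$ by $a^k = b^l$ preserves both cores, raises $w_\Omega$ by $k$, and raises the size by $\deg a^k$.
So by Proposition~\ref{prop:cosets}, the linkage classes are indexed by $\ZZ_{\geq 0}^g$, and those of size $n$ by the tuples with sum $u$.
\end{proof}

\begin{rem}
For $\mathbb{GU}_n$, the hypothesis that guarantees a single block is therefore that $e^-, m^-$ be coprime, rather than $e, m$ as stated in~\cite{tx}.
For $\mathbb{GU}_6$ and $(e, m) = (1, 3)$, the six hook partitions form one intersection and two blocks.
\end{rem}

\section{Cyclotomic Rational DAHAs}\label{sec:daha}

\subsection{}\label{subsec:daha}

We describe a \dfemph{parameter} for $G(d, 1, w)$ by a nonzero rational number $\kappa$ and $d$ pairs $(h_j, \omega_j)$, where the $h_j$ are rational and the $\omega_j$ run through the $d$th roots of unity.
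Let $\OO_w$ be the category O of the associated rational DAHA~\cite{ggor}.
Its standard objects $\Delta(\vec{\pi})$ and simple objects $L(\vec{\pi})$ are indexed by the $d$-partitions of $w$.

To fix conventions, we use the commutative \dfemph{Dunkl--Opdam subalgebra}, generated by elements $z_1, \ldots, z_w$ and the diagonal reflections $t_1, \ldots, t_w$.
A \dfemph{weight} is a joint eigenvalue $(z_r, t_r)_r$.
The weights of the generating subspace of $\Delta(\vec{\pi})$ are orderings of the pairs
\[
(h_j + \kappa c(\square), \omega_j) \quad \text{for $\square \in \pi^{(j)}$}.
\]
The element $E = \sum_r z_r$ acts on that subspace by a scalar $E(\vec{\pi})$, and on the part of polynomial degree $i$ by $E(\vec{\pi}) - i/d$.
The highest-weight order on $\OO_w$ is given by comparing the values $E(\vec{\pi})$.
In the notation of~\cite[\S 2]{w_do}, we take $\hbar = 1$, $z_r = u_r/d$, $\kappa = -k$ and $dh_j = p(\zeta^{-1}\omega_j) - 1$.
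We allow the polynomial $p$ there to have a constant term, which only shifts the $z_r$.

Set
\begin{equation}\label{eq:kz}
q = \exp(2\pi i\kappa), \qquad \alpha_j = \omega_j \exp(2\pi i h_j).
\end{equation}
By~\cite[\S 5]{ggor}, the KZ functor makes $\OO_w$ a highest-weight cover of $H_w(q, \vec{\alpha})$, and the two have the same blocks as sets of $d$-partitions.

\subsection{Weighted KLR Algebras}

A \dfemph{datum} consists of a finite set $I$ of \dfemph{colors} with a permutation $\gamma \mapsto \gamma^+$, a real number $\kappa \neq 0$, and finitely many distinct \dfemph{marks} $(h_j, \alpha_j) \in \RR \times I$.
A parameter gives a datum via~\eqref{eq:kz}, with $I = \bigcup_j q^\ZZ \alpha_j$ and $\gamma^+ = q\gamma$.

Consider the space of tuples $(z_r, \gamma_r)_r \in (\RR \times I)^w$.
Its \dfemph{walls} are the zero sets of the following functions, to each of which we attach a linear form in $\CC[y] = \CC[y_1, \ldots, y_w]$:
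\[
\begin{array}{lll}
\textsf{function} & \textsf{condition on colors} & \textsf{linear form}\\
\hline
z_{r'} - z_r - \kappa & \gamma_{r'} = \gamma_r^+ \text{ and } r \neq r' & y_{r'} - y_r\\
z_r - h_j & \gamma_r = \alpha_j & y_r
\end{array}
\]
A \dfemph{chamber} is a connected component of the complement of the walls.
It is \dfemph{steady} if every $z_r$ is bounded above on it.
Let $\widetilde{R}_w$ be the algebra of operators on $\bigoplus_C \CC[y]$, where $C$ runs over chambers, generated by:
\begin{enumerate}
\item The projections $1_C$, the variables $y_r$, and the group $S_w$, which permutes both chambers and variables.
\item The divided difference in $y_r, y_{r'}$ on the summand $C$, whenever the transposition of $r, r'$ stabilizes $C$.
\item For $C, C'$ with the same colors, the map from the summand $C$ to the summand $C'$ that multiplies by the linear forms of all wall functions negative on $C$ and positive on $C'$.
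\end{enumerate}
Let $R_w$ be the quotient of $\widetilde{R}_w$ by the ideal generated by the $1_C$ with $C$ not steady.
Up to Morita equivalence, $\widetilde{R}_w$ is a weighted KLR algebra in its faithful polynomial representation~\cite{w_klr}, and $R_w$ is its steadied quotient.

The following is the description of category O in~\cite[\S 3]{w_do}, written in our normalization.
An earlier form appears in~\cite{w_rouquier}.

\begin{thm}[Webster]\label{thm:webster}
For the datum of a parameter, $R_w$ is finite-dimensional, and there is an equivalence $F$ from $\OO_w$ to the category of finite-dimensional $R_w$-modules with the following property.
Let $(z_r, t_r)_r$ be a tuple of real numbers and $d$th roots of unity such that each $\gamma_r = t_r \exp(2\pi i z_r)$ lies in $I$.
Then the corresponding generalized weight space of $M \in \OO_w$ is isomorphic to $1_C F(M)$, where $C$ contains $(z_r - r\eta, \gamma_r)_r$ for all small $\eta > 0$.
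\end{thm}

\begin{rem}
The equivalence comes from comparing two polynomial representations.
Between a weight and its image under $(r, r + 1)$, the corresponding simple reflection of the DAHA acts invertibly, unless $t_r = t_{r + 1}$ and $z_r - z_{r + 1} = \pm\kappa$, where it crosses a wall of the first kind.
When $t_r = t_{r + 1}$ and $z_r = z_{r + 1}$, it supplies the divided difference.
The remaining generators shift one coordinate by $\pm 1/d$ and supply the crossings of the second kind.
Since $\kappa \neq 0$, these cases stay distinct when $q = 1$.
\end{rem}

\subsection{}

We need to recover $\vec{\pi}$ from the module $F(L(\vec{\pi}))$.
Let $v(\vec{\pi})$ be the multiset of points
\[
(h_j + \kappa c(\square), \alpha_j q^{c(\square)}) \in \RR \times I \quad \text{for $\square \in \pi^{(j)}$}.
\]
Each such point $(z, \gamma)$ determines $\omega_j = \gamma \exp(-2\pi i z)$, and a partition is determined by its contents.
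So $v(\vec{\pi})$ determines $\vec{\pi}$.

\begin{lem}\label{lem:labels}
Consider the vertices of the closures of all chambers $C$ with $1_C F(L(\vec{\pi})) \neq 0$.
Those at which $\sum_r z_r$ is largest are orderings of $v(\vec{\pi})$.
\end{lem}

\begin{proof}
These chambers are steady, so on each closure the function $\sum_r z_r$ attains its maximum at a vertex.
Let $v = (z_r, \gamma_r)_r$, a vertex of $\bar{C}$, attain the overall maximum.
By Theorem~\ref{thm:webster}, some ordering of $v(\vec{\pi})$ lies in one of the closures, so this maximum is at least $E(\vec{\pi})$.

Since $v$ is a vertex, a chain of wall equations ties each coordinate to a mark.
The quantity $t_r = \gamma_r \exp(-2\pi i z_r)$ is constant along such a chain, so it equals some $\omega_j$.

Near $v$, the chamber $C$ is the translate by $v$ of an open cone, defined by inequalities of the forms $\delta_r < \delta_{r'}$, $\delta_r < 0$ and $\delta_r > 0$.
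If a vector $\delta$ in the cone had a positive entry, then $(\max(\delta_r, 0))_r$ would lie in the closed cone and have positive sum, contradicting maximality.
So the cone contains a vector with distinct negative entries.
After reordering the coordinates, it therefore contains $(-r\eta)_r$.
By Theorem~\ref{thm:webster}, $(z_r, t_r)_r$ is then a weight of $L(\vec{\pi})$.
Since $\sum_r z_r \geq E(\vec{\pi})$, it is a weight of the generating subspace.
\end{proof}

The next result is a counterpart of the reduction theorems of Dipper--Mathas~\cite{dm} and Rouquier~\cite[\S 6]{rouquier_schur}.
We need it with no restriction on $q$ or on coincidences among the $\alpha_j$.

\begin{prop}\label{prop:factor}
Fix a parameter, and let $I = \coprod_\Omega I_\Omega$ be the decomposition of its colors into orbits.
Suppose that the part of the datum with colors in $I_\Omega$ becomes the datum of another parameter after renaming the colors and applying an increasing affine map to $\RR$, whose slope is independent of $\Omega$.
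Write $\OO^\Omega_w$ for the categories O of that parameter.
Then there is an equivalence of highest-weight categories
\[
\OO_w \simeq \bigoplus_{\sum w_\Omega = w} \ \bigotimes_\Omega \OO^\Omega_{w_\Omega},
\]
which acts on labels by sorting the components of $\vec{\pi}$ according to the orbits of their marks.
\end{prop}

Here, the tensor product of module categories means the module category of the tensor product of algebras.

\begin{proof}
Each idempotent $1_C$ is conjugate under $S_w$ to one whose colors are sorted by orbit, so we may keep only those.
No wall and no divided difference involves two orbits.
Hence a sorted chamber is a product of chambers, one for each $\Omega$, and is steady if and only if every factor is.
Likewise, after moving all permutations to one end of a word in the generators, we see that the operators between sorted chambers are spanned by tensor products of operators for the factors.
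So $R_w$ is Morita equivalent to the direct sum of the tensor products of the algebras of the orbits.
Those algebras are unchanged by renaming colors and by increasing affine maps.
Theorem~\ref{thm:webster} now gives an equivalence of abelian categories.

For a tensor product of simple modules, the vertices singled out in Lemma~\ref{lem:labels} are, up to order, the products of those for the factors.
This gives the claim about labels.
Finally, on each summand, $E$ is an increasing affine function of the sum of the corresponding functions for the factors.
So its order refines the product order, and the standard objects match.
\end{proof}

\section{Koszul Duality}\label{sec:koszul}

\subsection{}\label{subsec:parameters}

Fix $\xi \in \frac{1}{m} - \frac{1}{e} + \ZZ$.
Note that $\xi \neq 0$, and that
\begin{equation}\label{eq:xi}
p(\zeta_m) = p(\zeta_e) \exp(2\pi i \xi \deg p) \quad \text{for all $p \in P$}.
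\end{equation}
For an $a$-core with first gaps $\vec{Q}$, set
\begin{equation}\label{eq:parameter}
\kappa = \xi \deg a, \qquad h_j = \xi \deg Q_j, \qquad \omega_j = Q_j(\zeta_e).
\end{equation}
This is a parameter, because evaluation at $\zeta_e$ identifies $P/\langle a \rangle$ with the group of $d$th roots of unity.
By~\eqref{eq:kz} and~\eqref{eq:xi}, we have $q = a(\zeta_m)$ and $\alpha_j = Q_j(\zeta_m)$.
So by Corollary~\ref{cor:ak}, each linkage class $B$ with this core indexes a block of some $\OO_w$.
We denote that block by $\OO_a(B, \xi)$, and define $\OO_b(B, \xi')$ by exchanging $e$ and $m$.

In case (1) of Theorem~\ref{thm:bmm}, we set $\OO_{\LL, \lambda}(\xi) = \OO_w$.
In case (2), the runners $j$ and $-j$ have the same $h_j$ and opposite $\omega_j$.
So the DAHA $D$ has an involution $\iota$ that negates each $t_r$ and fixes $S_w$ and both polynomial subalgebras.
The fixed subalgebra $D^\iota$ is a rational DAHA for $G(d, 2, w)$ whose Hecke algebra is $H^\GG_{\LL, \lambda}(\zeta_m)$, as in~\cite{wada}.
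We let $\OO_{\LL, \lambda}(\xi)$ be its category O.

\begin{lem}\label{lem:descent}
In case (2), suppose that $-B \neq B$.
Then restriction to $D^\iota$ is an equivalence of highest-weight categories from $\OO_a(B, \xi)$ onto the block of $\OO_{\LL, \lambda}(\xi)$ labeled by $B$.
On labels, it is restriction from $G(d, 1, w)$ to $G(d, 2, w)$.
\end{lem}

\begin{proof}
We have $D = D^\iota \oplus t_1 D^\iota$ with $t_1$ a unit.
So taking invariants is an equivalence from $\iota$-equivariant objects of $\OO_w$ to $\OO_{\LL, \lambda}(\xi)$.
Twisting by $\iota$ exchanges the distinct blocks indexed by $B$ and $-B$.
Hence $M \mapsto M \oplus \iota^* M$ is an equivalence from the first block to the equivariant objects in their sum.
The composite of the two equivalences is restriction, which sends $\Delta(\vec{\pi})$ to the standard object of the restricted character.
\end{proof}

\subsection{Uglov's Bijections}\label{subsec:uglov}

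Fix an abacus $S$ and a coset $\Omega = p\langle a, b \rangle$.
This coset is the union of the $a$-runners of $pb^j$ for $0 \leq j < l$, and also the union of the $b$-runners of $pa^i$ for $0 \leq i < k$.
Write the first gaps of the two cores on these runners as
\[
p b^j a^{s_j} \quad \text{and} \quad p a^i b^{s'_i}.
\]
Then $S \cap \Omega$ is described both by an $l$-partition with charge $\vec{s}$ and by a $k$-partition with charge $\vec{s}\,'$.
Since
\[
p b^j a^{ku + i} = p a^i b^{lu + j},
\]
the bead in position $ku + i$ of runner $j$ in the first description is in position $lu + j$ of runner $i$ in the second.
This rule defines Uglov's bijection $\Upsilon^l_k$ from charged $l$-partitions to charged $k$-partitions~\cite[\S 4.1]{uglov}, in the normalization of~\cite[\S 7]{tx}.

For $\vec{s} \in \ZZ^l$, let $\OO^\pm_{k, l}(\vec{s})$ be the sum over $w$ of the categories O of $G(l, 1, w)$ for the parameter
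\begin{equation}\label{eq:uglov}
\kappa = \pm\tfrac{1}{k}, \qquad h_j = \pm(\tfrac{s_j}{k} + \tfrac{j}{l}), \qquad \omega_j = \zeta_l^{\mp j}.
\end{equation}
Here $q$ has order $k$ and $\alpha_j = q^{s_j}$.

Recall that a positively graded quasi-hereditary algebra is \dfemph{standard Koszul} if its left and right standard modules have linear projective resolutions.
Such an algebra $A$ is Koszul, and its \dfemph{Koszul dual} $A^! = \Ext^*_A(A_0, A_0)^{\mathrm{op}}$ is quasi-hereditary for the opposite order~\cite{adl}.

\begin{thm}[Level-Rank Duality]\label{thm:level-rank}
Fix $\vec{s} \in \ZZ^l$, $\vec{s}\,' \in \ZZ^k$ and $w \geq 0$.
Consider the $l$-partitions of $w$ with charge $\vec{s}$ whose images under $\Upsilon^l_k$ have charge $\vec{s}\,'$.
If there are any, then they index a block of $\OO^\pm_{k, l}(\vec{s})$, and their images index a block of $\OO^\mp_{l, k}(\vec{s}\,')$.
The basic algebras $A, A'$ of these blocks are standard Koszul and have bipartite quivers.
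There is a graded isomorphism $A^! \simeq A'$ that matches primitive idempotents according to $\Upsilon^l_k$.
\end{thm}

This is~\cite[Thm.\ 7.4]{rsvv}, which rests on~\cite{svv}; compare~\cite[\S 7]{tx}.
It is usually stated with parameters of one sign and a Ringel dual on one side.
Ringel duality replaces $(\kappa, h_j, \omega_j)$ by $(-\kappa, -h_j, \omega_j^{-1})$, by~\cite[\S 4]{ggor}, which gives the form above.
The graded decomposition numbers are affine parabolic Kazhdan--Lusztig polynomials~\cite{svv, rsvv}, so the parity of length makes the quivers bipartite.

\subsection{}

We can now treat an arbitrary linkage class.

\begin{prop}\label{prop:koszul}
Let $B$ be any linkage class, and let $\xi, \xi'$ be as in Theorem~\ref{thm:koszul}.
Then the basic algebras $A$ of $\OO_a(B, \xi)$ and $A'$ of $\OO_b(B, \xi')$ are standard Koszul, and there is a graded isomorphism $A^! \simeq A'$ inducing the identity on $B$.
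The two highest-weight orders on $B$ are opposite.
\end{prop}

\begin{proof}
In the datum of~\eqref{eq:parameter}, the set of colors is $P/\langle b \rangle$, permuted by multiplication by $a$.
Its orbits are the sets $\Omega/\langle b \rangle$.
Fix $\Omega = p\langle a, b \rangle$, and identify $\Omega/\langle b \rangle$ with $\ZZ/k\ZZ$ by $pa^i \mapsto i$.
Let $N = k \deg a = l \deg b$.
The mark of the runner of $pb^j$ has color $s_j$, and
\[
\kappa = \xi N \cdot \tfrac{1}{k}, \qquad h_j = \xi \deg p + \xi N (\tfrac{s_j}{k} + \tfrac{j}{l}).
\]
After subtracting $\xi \deg p$ from positions and dividing by $|\xi| N$, we obtain the datum of~\eqref{eq:uglov}, with the sign of $\xi$.
So Proposition~\ref{prop:factor} applies, with factors $\OO^\pm_{k, l}(\vec{s})$.
Exchanging $a$ and $b$, and keeping the same $p$, gives factors $\OO^\mp_{l, k}(\vec{s}\,')$ on the other side.

By Proposition~\ref{prop:cosets}, $B$ is a product over $\Omega$ of sets $B_\Omega$, each defined by fixing $\vec{s}$, $\vec{s}\,'$ and $w_\Omega$.
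By \S\ref{subsec:uglov}, these are sets of the kind in Theorem~\ref{thm:level-rank}.
Therefore
\[
A \simeq \bigotimes_\Omega A_\Omega, \qquad A' \simeq \bigotimes_\Omega A'_\Omega, \qquad A_\Omega^! \simeq A'_\Omega,
\]
compatibly with labels.
Tensor products of linear resolutions are linear, so $A$ and $A'$ are standard Koszul.

By the K\"unneth formula, $A^!$ is the tensor product of the $A_\Omega^!$ formed with the Koszul sign rule.
To remove the signs, take a bipartition of the quiver of one factor, and let $\epsilon$ be the corresponding signed sum of its primitive idempotents.
Then $\epsilon^2 = 1$, and $\epsilon f \epsilon = (-1)^{|f|} f$ for homogeneous $f$ in that factor.
So
\[
f \otimes f' \mapsto f \epsilon^{|f'|} \otimes f'
\]
is an isomorphism from the signed tensor product of that factor with the rest to the ordinary one.
It fixes the idempotents.
By induction on the number of factors, $A^! \simeq A'$.

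Finally, let $S, S' \in B$, and write $[S] - [S'] = (1 - [a^{-1}])(1 - [b^{-1}])f$.
Let $\sigma$ be the sum of the coefficients of $f$.
By~\eqref{eq:difference}, we have $\cont_a(S) - \cont_a(S') = (1 - [b^{-1}])f$.
So the values of $E$ at $S$ and $S'$ differ by $\sigma \xi \deg b$ on the first side, and likewise by $\sigma \xi' \deg a$ on the second.
Since $\xi\xi' < 0$, the orders are opposite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:koszul}}

By Theorem~\ref{thm:blocks}, the blocks $\blb$ and $\blc$ come from one linkage class $B$.
If $|B| = 1$, then both covers are the category of vector spaces, and the claim is clear.

Otherwise, use the $a$-core and $b$-core of $B$ as the representatives in Theorem~\ref{thm:bmm}.
A different choice only shifts all $h_j$ by a constant and multiplies all $\omega_j$ by a root of unity, which gives an isomorphic DAHA.
Since the blocks are not symmetric, Lemma~\ref{lem:descent} applies on each side whose core is degenerate.
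So in every case,
\[
\OO_{\LL, \lambda}(\xi)_\blb \simeq \OO_a(B, \xi), \qquad \OO_{\MM, \mu}(\xi')_\blc \simeq \OO_b(B, \xi'),
\]
where $\chi^\GG_{\LL, \lambda}(\rho)$ and $\chi^\GG_{\MM, \mu}(\rho)$ both correspond to the unique member of $B$ that labels $\rho$.

Now apply Proposition~\ref{prop:koszul}.
Since $A$ and $A^!$ are both finite-dimensional, Koszul duality is an equivalence between their bounded derived categories of finite-dimensional graded modules, sending simples to projectives~\cite[\S 2.12]{bgs}.
Since $A$ is standard Koszul, it sends costandard modules to the standard modules for the opposite order~\cite{adl}.
\qed

\begin{rem}
In~\cite[\S 4]{tx}, the DAHA parameters may be any that lift the given Hecke parameters.
By~\cite{losev_derived}, all such choices give derived-equivalent categories O, compatibly with the KZ functors, and gradings can be transported along derived equivalences~\cite{rouquier_grad}.
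So a graded derived equivalence exists for every choice.
We claim Koszul duality and the formulas on objects only for the parameters in Theorem~\ref{thm:koszul}.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:ungraded}}

Here, both series consist of all three partitions of $3$, and each algebra has one block.
The first algebra is the Iwahori--Hecke algebra $H$ of $S_3$ at $q = \zeta_3$.
The second is $H' = \CC[T]/(T - 1)^3$.

The center of $H$ has dimension $3$ by~\cite[\S 8.2]{gp}.
It contains the linearly independent elements
\[
1, \qquad u_+ = \sum_{g \in S_3} T_g, \qquad u_- = \sum_{g \in S_3} (-q)^{-\ell(g)} T_g.
\]
The generators of $H$ act on $u_+$ by $q$ and on $u_-$ by $-1$.
As $q \neq -1$, we get $u_+ u_- = 0$.
As the Poincar\'e polynomial of $S_3$ vanishes at $q^{\pm 1}$, we get $u_+^2 = u_-^2 = 0$.
So the radical of $Z(H)$ has square zero, while that of $Z(H') = H'$ does not.

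A highest-weight cover of an algebra is the module category of the endomorphism ring of a generator, so it has the same center as the algebra.
The center is invariant under derived equivalence~\cite{rickard}.
Hence no covers of $H$ and $H'$ are derived equivalent.
\qed

\end{document}
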